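\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem*{SimpThm}{Simplified Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\nil}{\varnothing}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\inter}[1]{\mathring{#1}}

\begin{document}

\title{Two-Handles and Three Sutures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Taylor's \emph{Boring split links} gives conditions under which a taut sutured manifold stays taut when a 2--handle is attached along a suture. We give a short proof. At the end of a hierarchy, the product discs of a parameterizing surface are absorbed into a product region. A count leaves at most three sutures to consider, and a $2\times 2$ determinant finishes the argument. No arcs are cancelled or amalgamated, and the hierarchy need not be adapted to the surface. The original statement needs two corrections, both implicit in its proof, and examples show that they are necessary.
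\end{abstract}

\maketitle

\section{Introduction}

\subsection{Attaching a 2--handle to a suture}
Let $(N,\gamma\cup a)$ be a taut sutured manifold, and let $N[a]$ be the result of attaching a 2--handle along the suture $a$. Tautness can be lost in passing to $N[a]$. Taylor \cite{T1} showed that this is prevented by a suitable surface in $N$ which crosses $a$ many times, and applied the result to refilling meridians of handlebodies and to rational tangle replacement. In outline, his theorem is the following. The full statement is in Section \ref{Handle}.

\begin{SimpThm}
Let $Q\subset N$ be an incompressible surface with no $a$--torsion $2g$--gon, and with no component that is a sphere or a disc missing $\gamma\cup a$. If $H_1(N[a])$ is torsion-free and
\[
|\partial Q\cap\gamma|-2\chi(Q)<|\partial Q\cap a|,
\]
then $(N[a],\gamma)$ is taut.
\end{SimpThm}

The difficult step is not written out in \cite{T1}. There the reader is told how to modify Scharlemann's proof of \cite[Theorem 9.1]{S1}, a long sequence of claims that goes back to Gabai \cite{G} and is used again in \cite{S2}. The closest earlier work to the present paper is Taylor's later reworking of those claims in \cite[Section 3]{T2}. That argument deletes subarcs of the cocore using cancelling and amalgamating discs. It then studies the loops of the resulting graph on the boundary, carrying Gabai discs back through the deletions. A related 2--handle theorem, with different hypotheses and heavier machinery, is in \cite{T3}.

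The proof here has no deletions and no analysis of loops at vertices. We absorb \emph{all} discs of index zero into a product region. What remains of the surface crosses the remaining sutures fewer than $4\mu$ times, where $\mu=|\partial Q\cap a|$. Each suture that matters is crossed at least $\mu$ times, so there are at most three of them. One inequality then supplies the discs needed to dispose of each case. We also replace the theory of hierarchies adapted to a surface by a single lemma. The only input from sutured manifold theory is Theorem \ref{Thm: Tools}, which says that hierarchies exist and that tautness pulls back. It does not involve $Q$, and the earlier proofs use it too.

Several ingredients are borrowed. The index, and the use of Gabai discs to show that a curve is ``full'', come from \cite{G,S1,S2}; see also \cite{T2}. Lemma \ref{Lem: Thick} is the Scharlemann cycle argument of \cite[Section 2.6]{CGLS}, as adapted in \cite{T1}. Lemma \ref{Lem: Cutting} is a variant of \cite[Lemmas 7.5 and 7.6]{S1}. Splitting off a product region to leave the ``guts'' is a standard device; see, for example, \cite{AZ}. The main contribution is the proof of Proposition \ref{Prop: End}.

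Read literally, the statement in the arXiv version of \cite{T1} is false for two reasons. A term is missing from one formula, and one hypothesis omits an assumption made in the proof. We prove the statement that the proof and the applications in \cite{T1} use. The changes are described in Section \ref{Handle}, and counterexamples to the literal readings are in Section \ref{Examples}.

\subsection{Notation}
Manifolds are compact and orientable, and intersections are transverse. We write $|Y|$ for the number of components of $Y$ and $\eta(Y)$ for a closed regular neighborhood. Homology has integer coefficients. A sphere that bounds a ball counts as compressible.

\section{Sutured Manifold Theory}

\subsection{Definitions}
We follow \cite{S1}. In a \defn{sutured manifold} $(M,\gamma,\beta)$, the boundary of $M$ is divided into annuli $A(\gamma)$ around the sutures $\gamma$, tori $T(\gamma)$, and a surface $R=R_+\sqcup R_-$. The normal points out of $M$ along $R_+$ and into $M$ along $R_-$, and each annulus joins $R_-$ to $R_+$. For us, $\beta$ is always a set of properly embedded arcs, each running from $R_-$ to $R_+$.

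Let $\chi_\beta(S)$ be the sum of $\max\{0,|S_i\cap\beta|-\chi(S_i)\}$ over the components $S_i$ of $S$. An oriented surface $S$ is \defn{$\beta$--taut} if $S-\beta$ is incompressible in $M-\beta$, if $S$ minimizes $\chi_\beta$ in its class in $H_2(M,\partial S)$, and if each arc of $\beta$ meets $S$ with constant sign. The sutured manifold is \defn{$\beta$--taut} if $M-\beta$ is irreducible and $R_+$, $R_-$ and $T(\gamma)$ are $\beta$--taut. Forgetting $\beta$ gives the usual notion, called $\nil$--taut.

Three kinds of oriented surface $S$ will be called \defn{allowable}.
\begin{itemize}
\item A \defn{product disc} misses $\beta$ and crosses $\gamma$ twice.
\item A \defn{nontrivial product annulus} misses $\beta$, has one boundary curve in each of $R_\pm$, and is not the frontier of a regular neighborhood of an arc.
\item A \defn{conditioned surface} meets each torus of $T(\gamma)$ in coherently oriented essential circles. It meets each annulus of $A(\gamma)$ in coherently oriented spanning arcs, or in circles oriented like $\gamma$. No nonempty set of circles of $\partial S\cap R$ vanishes in $H_1(R,\partial R)$, and each arc of $\beta$ meets $S\cup R$ with constant sign.
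\end{itemize}
To \defn{decompose} along $S$, cut $M$ and $\beta$ along $S$ and add the two copies of $S$ to $R_+$ and $R_-$ according to their normals. The new arcs, oriented as before, again run from $R_-$ to $R_+$. The decomposition is \defn{$\beta$--taut} if the sutured manifolds before and after it are.

\begin{theorem}[Scharlemann \cite{S1}]\label{Thm: Tools}
Let $(M,\gamma,\beta)$ be a sutured manifold.
\begin{itemize}
\item[(a)] If it is $\beta$--taut, it has a \defn{hierarchy}: a finite sequence of $\beta$--taut decompositions along allowable surfaces whose last term $M_n$ has $H_2(M_n,\partial M_n)=0$. In particular, $\partial M_n$ consists of spheres.
\item[(b)] If it is $\beta$--taut, each nonzero class in $H_2(M,\partial M)$ is represented by a conditioned $\beta$--taut surface that gives a $\beta$--taut decomposition.
\item[(c)] Suppose that no component of $M$ is a solid torus without sutures. If decomposing along an allowable surface $S$ gives a $\nil$--taut sutured manifold, then $(M,\gamma)$ and $S$ are $\nil$--taut.
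\end{itemize}
\end{theorem}

Parts (a) and (b) are Theorems 4.19 and 2.6 of \cite{S1}. For (c), see Theorem 3.6, Corollary 3.9 and Lemma 4.2 there. Parts (a) and (c) are also reviewed in \cite[Section 3.1]{T2}.

\subsection{Exteriors and index}
The \defn{exterior} $E=M-\inter{\eta}(\beta)$ has sutures $\Gamma$, consisting of $\gamma$ and one meridian of each arc. We call the components of $\partial E-\Gamma$ \defn{regions}. If $M$ is $\beta$--taut, then $E$ is irreducible and its regions are incompressible. Consequently, if a region is a disc, its component of $E$ is a ball with one suture.

Decomposing $M$ along $S$ decomposes $E$ along $S\cap E$. The new sutures are made of $\Gamma-\partial S$ together with exactly one of the two copies of each component of $\partial(S\cap E)-\Gamma$.

The \defn{index} of a properly embedded surface $Q\subset E$ is
\[
I(Q)=|\partial Q\cap\Gamma|-2\chi(Q).
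\]
A closed curve crosses $\Gamma$ an even number of times. Hence the only connected surfaces of negative index are spheres and discs that miss $\Gamma$. Let $I^+(Q)$ be the sum of $\max\{0,I(C)\}$ over the components $C$ of $Q$.

\section{Attaching a 2--handle}\label{Handle}

Let $N$ be connected, and let $a$ be an essential curve on a component $F\subset\partial N$ of genus at least two. Assume that $(N,\gamma\cup a)$ is a taut sutured manifold. Let $\ob{\alpha}\subset N[a]$ be the cocore of the 2--handle. Then $(N[a],\gamma,\ob\alpha)$ has exterior $N$, with sutures $\gamma\cup a$.

Let $b_1,\dots,b_k\subset F$ be disjoint, pairwise non-parallel essential curves. Let $Q\subset N$ be a properly embedded surface with $q_i$ boundary curves parallel to $b_i$, and let $\partial_0Q$ be the rest of $\partial Q$. All these curves meet $\gamma\cup a$ minimally. Form $\ob Q$ by capping off $\partial Q-\partial_0Q$ with discs. Put
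\[
\Delta_i=|b_i\cap a|,\quad \nu_i=|b_i\cap\gamma|,\quad
\Delta_\partial=|\partial_0Q\cap a|,\quad \nu_\partial=|\partial_0Q\cap\gamma|,
\]
\[
K(\ob Q)=\sum_i q_i(\Delta_i-\nu_i-2)+\Delta_\partial-\nu_\partial,
\qquad \mu=|\partial Q\cap a|.
\]
Since $\chi(\ob Q)=\chi(Q)+\sum q_i$, we have
\begin{equation}\label{Eq: Index}
I(Q)-2\mu=-2\chi(\ob Q)-K(\ob Q).
\end{equation}
Write $\eta(a)=a\times I\subset F$ so that $\partial Q$ meets it in $\mu$ fibers.

\begin{definition}
An \defn{$a$--torsion $2g$--gon} for $Q$ is a disc in $N$ bounded by $g\geq1$ arcs in $Q$ alternating with $g$ arcs in $F$, subject to the following. Each arc in $F$ lies on a circle $a\times\{t\}$. These arcs all cross one rectangle of $F-\partial Q$ in the same direction. The union of $Q$ with that rectangle is orientable.
\end{definition}

\begin{MainThm}[Taylor \cite{T1}]
Let $(N[a],\gamma)$ be $\ob\alpha$--taut. Let $Q$ be incompressible, with no component that is a sphere or a disc missing $\gamma\cup a$. Assume one of the following:
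\begin{enumerate}
\item $(N[a],\gamma)$ is not $\nil$--taut;
\item some conditioned surface $S\subset N[a]$ gives an $\ob\alpha$--taut decomposition but is not $\nil$--taut;
\item $N[a]=S^1\times D^2$, and no isotopy of $\ob\alpha$ makes its projection to $S^1$ monotonic.
\end{enumerate}
Then $Q$ has an $a$--torsion $2g$--gon for some $g$, or $H_1(N[a])$ has nontrivial torsion, or $-2\chi(\ob Q)\geq K(\ob Q)$.
\end{MainThm}

\begin{remark}
The terms $\nu_i$ are missing from the formula for $K$ in \cite[Section 3]{T1}. They are present in Section 5 of that paper, and its proof of the theorem needs them for \eqref{Eq: Index}. Example \ref{Ex: K} shows that they cannot be left out.
\end{remark}

\begin{remark}
In \cite{T1}, the surface in (2) is asked only to be conditioned and $\ob\alpha$--taut. The proof there begins a hierarchy with a double-curve sum of $S$ and copies of $R_\pm$, and so assumes that such a sum gives an $\ob\alpha$--taut decomposition. Example \ref{Ex: S} shows that the theorem is false without an assumption of this kind.

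Our statement covers every $S$ for which that assumption holds. Indeed, we may suppose that (1) fails. The manifold decomposed along $S$ is then obtained from the one decomposed along the sum by splitting off product pieces. The splitting is along product discs and nontrivial product annuli lying over the arcs and circles of $\partial S\cap R$, and so it preserves $\ob\alpha$--tautness \cite[Lemma 4.2]{S1}. Also, Theorem \ref{Thm: Tools}(b) supplies a surface to which (2) can be applied in every nonzero homology class, which is how (2) is used in \cite[Section 8]{T1}.
\end{remark}

The next three sections prove the theorem. Throughout, $(N[a],\gamma)$ is $\ob\alpha$--taut, and the number $\mu$ is fixed and positive.

\section{Thick Surfaces}

\begin{definition}
A \defn{lasso} is a knot in the interior of $N$ that bounds an embedded disc in the interior of $N[a]$ meeting $\ob\alpha$ at least once, and always with the same sign. A properly embedded surface in a 3--manifold $Y\subset N$ is \defn{thick} if it meets every lasso in the interior of $Y$ at least $\mu$ times.
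\end{definition}

For the original surface $Q$, being thick means having no Gabai disc in the sense of \cite{S2,T1}.

A knot isotopic in $N$ to a lasso is a lasso. Thickness is therefore preserved by proper isotopy in $Y$, and it is clearly preserved by restriction to a submanifold of $Y$. It is also preserved by compressions and boundary compressions. To see this, note that the old surface is recovered, up to isotopy, by adding a thin tube or half-tube to the new one, and this can be chosen to miss any given knot.

\begin{lemma}\label{Lem: Thick}
If the incompressible surface $Q\subset N$ has no $a$--torsion $2g$--gon, then it is thick.
\end{lemma}

\begin{proof}
Suppose that a lasso meets $Q$ fewer than $\mu$ times. Arrange that its disc $D$ meets the 2--handle in parallel copies of the core. These copies are the vertices, and the arcs of $Q\cap D$ are the edges, of a graph in $D$. Label each end of an edge at a vertex by the arc of $\partial Q\cap\eta(a)$ on which it lies. All vertices have the same sign, so the $\mu$ labels occur in the same cyclic order around each of them. Orient $Q$. The two ends of an edge are intersection points of opposite sign. So if both ends are at vertices, their labels are arcs that cross $a$ in opposite directions. In particular, the two labels differ.

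Fewer than $\mu$ edges reach $\partial D$, so some label $x$ appears on none of them. Leaving each successive vertex by the end labelled $x$, we eventually trace an \defn{$x$--cycle}: an embedded oriented cycle in which every tail is labelled $x$. Among all such cycles, for all labels, choose $\sigma$ bounding a minimal disc $D_\sigma\subset D$. Rename its label $x$.

Let $y$ be the label next to $x$ on the side of $D_\sigma$. It is the same at every vertex of $\sigma$. If we start on $\sigma$ and leave each vertex by the end labelled $y$, we stay in $D_\sigma$ and find a $y$--cycle there. By minimality, this cycle is $\sigma$ reversed. Hence no edge runs from $\sigma$ into the interior of $D_\sigma$. There is no vertex in the interior either, since starting from one we would find a smaller $x$--cycle.

Thus the boundary of the disc $D_\sigma\cap N$ alternates between arcs in $Q$ and arcs that cross one rectangle of $\eta(a)-\partial Q$ from $y$ to $x$. Since $x$ and $y$ cross $a$ in opposite directions, the union of $Q$ and this rectangle is orientable. As $Q$ is incompressible, disc swaps remove any circles in which the disc meets $Q$. The result is an $a$--torsion $2g$--gon.
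\end{proof}

A \defn{stage} is a sutured manifold obtained from $(N[a],\gamma,\ob\alpha)$ by a sequence, possibly empty, of $\ob\alpha$--taut decompositions along allowable surfaces. Its exterior is a submanifold of $N$.

\begin{lemma}\label{Lem: Cutting}
If $N$ contains a thick surface with $I^+<2\mu$, then so does the exterior of every stage.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the exteriors of consecutive stages, and suppose that $E$ contains such a surface. Let $S\subset E$ be the part of the decomposing surface in $E$. A ball component of $E$ contains no lasso, since a knot in a ball can be isotoped off any surface. We may therefore ignore such components. Then no region is a disc, and the definition of an allowable surface shows that no curve of $\partial S$ bounds a disc in a region. As regions are incompressible, no component of $S$ is a disc missing $\Gamma$.

Among thick surfaces $Q\subset E$ with $I^+(Q)<2\mu$, choose one that minimizes $(|\partial Q\cap\partial S|,|Q\cap S|)$ lexicographically. Then:
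\begin{itemize}
\item[(i)] no circle of $Q\cap S$ bounds a disc in $S$;
\item[(ii)] no arc of $Q\cap S$ cobounds a disc in $S$ with an arc in $\partial S-\Gamma$;
\item[(iii)] no arc in $\partial Q$ cobounds a disc in a region with an arc in $\partial S$.
\end{itemize}
Otherwise an innermost such disc gives a compression, a boundary compression, or an isotopy that lowers the complexity. These moves preserve thickness, and they do not raise $I^+$. For a compression lowers the index of a component by $4$, and if it splits the component in two, each part has index at least $-4$. The same holds for the boundary compression, with $2$ in place of $4$.

The surface $Q'=Q\cap E'$ is thick. Cutting along an arc of $Q\cap S$ raises $\chi$ by one and creates one new crossing with the sutures at each end of the arc. Cutting along a circle changes neither quantity. So the index of a component $C$ of $Q$ is the sum of the indices of its pieces. To conclude that $I^+(Q')=I^+(Q)$, it suffices to show that no piece has negative index when $C$ meets $S$.

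Such a piece would be a disc with boundary in a region of $E'$. Its boundary would bound a disc $d$ in that region. The two copies of $\partial S$ divide $d$ into parts, each lying in a copy of $S$ or in a region of $E$. They meet $d$ in no circle, since an innermost one would contradict the first paragraph. If they miss $d$, then $d$ lies in a copy of $S$, contradicting (i). Otherwise an outermost arc cuts off a disc that contradicts (ii) or (iii).
\end{proof}

\section{The End of the Hierarchy}

\begin{proposition}\label{Prop: End}
Suppose that $H_1(N[a])$ is torsion-free. Let $(X,\gamma_X,\beta)$ be a component of a stage such that $\beta\neq\nil$ and $\partial X$ consists of spheres. If its exterior contains a thick surface $Q$ with $I^+(Q)<2\mu$, then $X\cong D^2\times I$, with $R_-$ and $R_+$ as bottom and top, and with $\beta$ vertical.
\end{proposition}

\begin{proof}
Since $\partial X$ consists of spheres, the Mayer--Vietoris sequence shows that $H_1(X)$ injects into $H_1(N[a])$. So $H_1(X)$ is torsion-free.

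All arcs of $\beta$ meet $R_+$ with the same sign, and likewise $R_-$. Pushing into the interior of $X$ therefore gives:
\begin{itemize}
\item[$(*)$] If a disc in $R_+$ or $R_-$ contains an endpoint of $\beta$, then its boundary is parallel to a lasso.
\end{itemize}
Suppose that a sphere of $\partial X$ has no suture. It meets $\beta$, because the exterior is irreducible and $\beta\ne\nil$. Applying $(*)$ to the complement of a tiny disc in the sphere gives a lasso that misses $Q$, a contradiction. Hence every sphere of $\partial X$ contains a suture, and so contains at least two disc components of $R$.

\subsubsection*{Step 1: Absorbing product discs}
Let $\Pi=\Phi\times I$ be a regular neighborhood of $\beta\cup A(\gamma_X)$. Here $\Phi\times\{0\}\subset R_-$ and $\Phi\times\{1\}\subset R_+$, while $\beta$ and $A(\gamma_X)$ are vertical. The closure $G$ of $X-\Pi$ is a copy of the exterior, and we regard $Q$ as lying in $G$. The sutures of $G$ are the cores of the annuli $G\cap\Pi$, and we identify its regions with the components of $G\cap R$. Make the following moves for as long as possible.
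\begin{itemize}
\item If an arc of $\partial Q$ in a region is inessential, remove it by an isotopy.
\item If a component of $Q$ is a disc crossing the sutures twice, delete it from $Q$ and transfer its neighborhood from $G$ to $\Pi$. This adds a band to $\Phi$.
\item If a region is a disc, its component of $G$ is a ball with one suture. Transfer the ball to $\Pi$ and delete the part of $Q$ inside it. This adds a disc to $\Phi$.
\end{itemize}
The first two moves lower the number of crossings of $\partial Q$ with the sutures. The third does not raise it, and lowers $|G|$. So the process stops. Throughout, $G$ is irreducible with incompressible regions, $Q$ is thick in $G$, and $I^+(Q)<2\mu$. Also, every component of $\Pi$ meets $\beta\cup A(\gamma_X)$.

From now on, ``suture'' and ``region'' refer to the final $G$.

\subsubsection*{Step 2: Counting}
Call a suture \defn{full} if $\partial Q$ crosses it at least $\mu$ times.
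\begin{itemize}
\item[(A)] \emph{There are fewer than $4\mu$ crossings in all. In particular, at most three sutures are full.}
\end{itemize}
Indeed, a component of $Q$ with $n>0$ crossings has index at least $n/2$, because it is not a disc with $n=2$.
\begin{itemize}
\item[(B)] \emph{If $c$ and $c'$ are distinct full sutures, some disc component of $Q$ meets $c\cup c'$ and has at most one crossing with all the other sutures together.}
\end{itemize}
Indeed, summing over the components $C$ of $Q$ that meet $c\cup c'$ gives
\[
\sum I(C)<2\mu\leq\sum|\partial C\cap(c\cup c')|.
\]
So one of them has $I(C)<|\partial C\cap(c\cup c')|$. This says that $C$ has fewer than $2\chi(C)$ other crossings.
\begin{itemize}
\item[(C)] \emph{If a region $P$ lies in a disc component $D$ of $R$, then every suture bordering $P$ is full.}
\end{itemize}
Indeed, a curve of $\partial P$ bounds a disc $d$ in the interior of $D$. No region is a disc, so $d$ contains a component of $\Phi\times\partial I$. That component misses $A(\gamma_X)$, so it contains an endpoint of $\beta$. By $(*)$, the suture is parallel to a lasso in $G$, and thickness shows that it is full.

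\subsubsection*{Step 3: Two regions}
If some disc component $D$ of $R$ contains no region, then $D\times I$ is a component of $\Pi$ with empty frontier. It is then all of $X$, and we are done. So assume that every disc component of $R$ contains a region. We will reach a contradiction.

By (C), each region in a disc component is bordered by at least two full sutures. Two regions of the same sign have no suture in common. So, by (A), the disc components of $R$ together contain at most one region of each sign. It follows that $\partial X$ is a single sphere and that $R$ has exactly two disc components, $D_+\subset R_+$ and $D_-\subset R_-$. Each $D_\pm$ contains exactly one region $P_\pm$.

\subsubsection*{Case 1: $\gamma_X$ is disconnected}
The outermost curve of $\partial P_+$ in $D_+$ is joined to $\partial D_+$ by an annulus component of $\Phi\times\{1\}$. Let $c$ be the corresponding suture. The negative region bordering $c$ lies in the component of $R_-$ adjacent to $D_+$, and that component is not $D_-$. Thus $c$ borders $P_+$ but not $P_-$. In the same way, some suture $c'$ borders $P_-$ but not $P_+$.

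By (A) and (C), $P_+$ and $P_-$ are annuli that share a third suture $m$. Every arc of $\partial Q$ in these annuli is spanning, so crossings with $c$, $m$ and $c'$ occur in consecutive triples. The disc given by (B) for $c$ and $c'$ then has exactly three crossings. This is impossible, since the number of crossings is even.

\medskip
In the remaining cases $\gamma_X$ is connected, so $P_+$ and $P_-$ are the only regions. There are two or three sutures, and all are full. The product $\Pi$ consists of a collar of $A(\gamma_X)$ and of 2--handles attached to $G$ along all the sutures but one. The sutures together bound $P_+$, so $H_1(X)$ is the quotient of $H_1(G)$ by all the sutures but any one.

\subsubsection*{Case 2: There are two sutures}
Here $P_\pm$ are annuli and $\partial G$ is a torus. The disc given by (B) crosses each suture $j$ times in the same direction, and $j\geq2$ by Step 1. Hence $G$ is a solid torus and $H_1(X)=\Z/j$, a contradiction.

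\subsubsection*{Case 3: There are three sutures $c_1,c_2,c_3$}
Here $P_\pm$ are pairs of pants. Suppose that an arc of $\partial Q$ in one of them joins $c_1$ to itself. It separates $c_2$ from $c_3$, so every arc in that pair of pants which leaves $c_2$ or $c_3$ ends on $c_1$. Then $c_1$ has at least $2\mu$ crossings, contrary to (A). The same applies to $c_2$ and $c_3$. So consecutive crossings along $\partial Q$ are always on different sutures.

For each $i$, (B) gives a disc component of $Q$ that meets the sutures but crosses $c_i$ at most once. Its cyclic sequence of crossings is
\[
(c_jc_k)^n\ \text{ with } n\geq2,\qquad\text{or}\qquad c_i(c_jc_k)^nc_j\ \text{ with } n\geq1,
\]
where $\{i,j,k\}=\{1,2,3\}$. Crossings alternately enter and leave $P_+$. Hence each of these discs crosses every suture in one direction only, and crosses some suture at least twice.

Let $C$ be one of these discs, and number the sutures so that $C$ crosses $c_1$ most often. Let $C'$ be one that crosses $c_1$ at most once, and number the other two sutures so that $C'$ crosses $c_2$ at least twice. The algebraic intersection numbers satisfy
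\[
\left|\det\begin{pmatrix} C\cdot c_1 & C\cdot c_2\\ C'\cdot c_1 & C'\cdot c_2\end{pmatrix}\right|
\ \geq\ 2|C\cdot c_1|-|C\cdot c_2|\ \geq\ |C\cdot c_1|\ \geq\ 2.
\]
So $\partial C$ and $\partial C'$ are disjoint and homologically independent in the genus two surface $\partial G$. Since $G$ is irreducible, it is a handlebody with meridian discs $C$ and $C'$. The matrix above then presents $H_1(X)$, which is therefore finite and nontrivial. This is the final contradiction.
\end{proof}

\section{Proof of the Main Theorem}

Suppose that all three conclusions fail. No component of $Q$ has negative index, so \eqref{Eq: Index} gives $0\leq I^+(Q)=I(Q)<2\mu$. In particular $\mu\geq1$. By Lemmas \ref{Lem: Thick} and \ref{Lem: Cutting}, the exterior of every stage contains a thick surface with $I^+<2\mu$. We show that (1), (2) and (3) all fail.

Use Theorem \ref{Thm: Tools}(a) to choose a hierarchy of $(N[a],\gamma,\ob\alpha)$. If a conditioned surface $S$ giving an $\ob\alpha$--taut decomposition is specified, decompose along $S$ first and then continue with a hierarchy of the result. Components of the last stage that miss $\ob\alpha$ are already $\nil$--taut. The others are balls with one suture by Proposition \ref{Prop: End}, so they are $\nil$--taut too.

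No stage has a component that is a solid torus without sutures. Such a component would miss $\ob\alpha$, since arcs run from $R_-$ to $R_+$, and its compressible boundary would violate tautness. So Theorem \ref{Thm: Tools}(c) applies at every step, and $(N[a],\gamma)$ and $S$ are $\nil$--taut. Thus (1) and (2) fail.

Now let $N[a]$ be a solid torus. It is $\nil$--taut, so its sutures are essential and not meridional. Use Theorem \ref{Thm: Tools}(b) to choose $S$ representing a generator of $H_2(N[a],\partial N[a])$. Then $\partial S$ is homologous to a meridian. As $S$ is conditioned, it crosses each suture at least once and always in the same direction. An inessential curve of $\partial S$ would therefore miss the sutures and bound a disc in $R$, which is forbidden. So $\partial S$ consists of coherently oriented meridians, and hence of just one. We have shown that $S$ is $\nil$--taut, so it is a meridian disc.

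Decomposing along $S$ gives a stage $X=D^2\times[0,1]$ whose bottom and top are the copies $S_-$ and $S_+$ of $S$. In $X$, the disc $R_\pm$ is $S_\pm$ with some strips of $\partial D^2\times[0,1]$ attached. Slide the two ends of $\ob\alpha$ along their strips to the corners of $X$, and regard them as lying just inside $S_-$ and $S_+$. Then $\ob\alpha\cap X$ is a string link from $S_-$ to $S_+$. By Proposition \ref{Prop: End}, it is vertical in some product structure from $S_-$ to $S_+$; that is, it is a braid. An isotopy fixing $\partial X$ therefore makes it monotonic in the $[0,1]$ coordinate. Push the two ends back over the corners and reglue $S_-$ to $S_+$. Now $\ob\alpha$ is monotonic in $S^1\times D^2$, so (3) fails. \qed

\section{Two Examples}\label{Examples}

These examples justify the remarks in Section \ref{Handle}. In both, $H_1(N[a])$ is free and $Q$ is a disc with $\mu=1$. The only rectangle of $\eta(a)-\partial Q$ joins opposite sides of $Q$, so there is no $a$--torsion $2g$--gon.

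\begin{example}\label{Ex: K}
Let $N[a]$ be a solid torus with two meridional sutures $\gamma_1$ and $\gamma_2$. It is not $\nil$--taut. Take an embedded arc in its boundary that spirals from $R_-$ to $R_+$, crossing $\gamma_1,\gamma_2,\gamma_1$ in turn. Push the interior of this arc inward to obtain $\ob\alpha$, and let $Q$ be the disc of parallelism.

Then $N$ is a handlebody, and $\partial Q$ meets each suture of $N$ algebraically once or twice. So no suture bounds a disc. Since both regions are pairs of pants, $(N,\gamma\cup a)$ is taut and $(N[a],\gamma)$ is $\ob\alpha$--taut. With $b_1=\partial Q$ we have $-2\chi(\ob Q)=-4=K(\ob Q)$. Without the term $\nu_1=3$, the right side would be $-1$ and all three conclusions would fail.
\end{example}

\begin{example}\label{Ex: S}
Let $N[a]=P\times I$, where $P$ is a pair of pants, with the product sutures. Let $\lambda\subset P$ be an arc joining two boundary components, and let $D=\lambda\times I$. Let $\ob\alpha$ be the graph of a path in $P$ that crosses $\lambda$, goes once around the third boundary component, and crosses back over $\lambda$. The pair $(N[a],\ob\alpha)$ is homeomorphic to a product. So it is $\ob\alpha$--taut, and $N$ contains a disc $Q$ that crosses $a$ once and $\gamma$ once. With no curves $b_i$, we have $-2\chi(\ob Q)=-2<0=K(\ob Q)$. All three conclusions fail.

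Tube $D$ along $\ob\alpha$ to obtain a once-punctured torus $S$ that misses $\ob\alpha$. It is conditioned, and it is not $\nil$--taut. In the universal cover, a lift of $D$ meets some lift of $\ob\alpha$ exactly once. Hence every disc bounded by $\partial S$ meets $\ob\alpha$. It does so at least twice, as the algebraic intersection number is zero. It follows that $S$ is incompressible in $N$ and that $\chi_{\ob\alpha}(S)=1$ is minimal. Thus $S$ is conditioned and $\ob\alpha$--taut without being $\nil$--taut.
\end{example}

\end{document}
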